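# A short proof that forgetting control is Baum–Connes assembly

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nishikawa proved that the forget-control map on the crossed product of the representable localization algebra is the Baum–Connes assembly map. His theorem covers all second countable locally compact groups, all proper spaces and all separable coefficient algebras. We give a short, self-contained proof in the same generality. We write down one map, a local index map, and check directly that it is bijective. The proof uses no E-theory, absorption theorem, Paschke duality, Roe algebra or Mayer–Vietoris argument.

## 1. Introduction

Throughout, $G$ is a second countable locally compact group and $B$ is a separable $G$-$C^*$-algebra. Spaces are second countable, locally compact, proper $G$-spaces, and maps between them are continuous and equivariant. All crossed products are reduced.

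We recall the definitions from [N]. An *$X$-$G$-module* is a separable Hilbert space with a unitary representation of $G$ and a covariant nondegenerate representation of $C_0(X)$. The *support* of an operator $V$ between such modules is the set of $(x',x)$ with $1_{O'}V1_O\neq0$ for all open $O'\ni x'$ and $O\ni x$.

A *continuous cover* of $\varphi\colon X\to X'$ is a uniformly norm-continuous path $(V_t)_{t\ge1}$ of equivariant isometries with the following property. For each neighbourhood $U$ of the diagonal in $X'^+\times X'^+$, the support of $V_t$ eventually lies in $\{(x',x):(x',\varphi(x))\in U\}$. Here $^+$ denotes one-point compactification. An $X$-$G$-module is *universal* if every $X$-$G$-module maps into it by a continuous cover of the identity. Universal modules exist, and every map has a continuous cover between them (Remark 4). Fix a universal module $H=H_X$ for each $X$.

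Consider the bounded, norm-continuous, $G$-continuous functions $T\colon[1,\infty)\to\mathcal K(H)\otimes B$ such that $\|[T_t,f]\|\to0$ for all $f\in C_0(X)$, and $T=1_KT1_K$ for some compact $K\subset X$. Their norm closure is the *representable localization algebra* $RL^*_c(H\otimes B)$. Put
$$
\mathbb D_*(X;B)=K_*\bigl(RL^*_c(H\otimes B)\rtimes G\bigr),\qquad
RK^G_*(X;B)=\varinjlim_Y KK^G_*(C_0(Y),B),
$$
where $Y$ runs over the $G$-compact closed invariant subsets of $X$. Conjugation by a continuous cover of $\varphi$ induces $\mathbb D(\varphi)$. Evaluation at $t=1$ induces the *forget-control map* $\mathcal F\colon\mathbb D_*(X;B)\to K_*(B\rtimes G)$. Let $\mu\colon RK^G_*(X;B)\to K_*(B\rtimes G)$ be the Baum–Connes assembly map.

**Theorem** (Nishikawa [N, Theorem A])**.** *There is an isomorphism*
$$\rho_X\colon\mathbb D_*(X;B)\longrightarrow RK^G_*(X;B),$$
*natural in $X$ and in $B$, such that $\mu\circ\rho_X=\mathcal F$.*

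### Earlier work

Yu [Yu] introduced localization algebras and the local index map, and proved by Mayer–Vietoris that this map is bijective for finite-dimensional simplicial complexes. Qiao and Roe [QR] treated all proper metric spaces using Paschke duality. Dadarlat, Willett and Wu [DWW] extended that method to $KK(A,B)$ using absorbing representations. Related equivariant comparisons are in [WY1] and [BEL] for discrete groups, and in [Gu] for certain étale groupoids.

The only proof I know in the generality above is that of [N, §§8–13]. It defines $\rho_X$ in equivariant E-theory and uses the comparison of $KK^G$ with E-theory from [KS]. It then

- replaces continuous by uniformly continuous functions;
- compares the crossed product with a localized Roe algebra;
- passes through a chain of dual algebras, using quasicentral approximate units;
- proves an equivariant absorption theorem and, from [Th], an equivariant Paschke duality;
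- identifies the resulting composite with $\rho_X$ by a computation with asymptotic morphisms.

### What is new

The contribution of this paper is the proof. Three observations remove the machinery just listed.

1. *Take the index first and change the module afterwards.* Absorption is needed to move Fredholm operators to a fixed module. Once the index is taken, only compact operators have to be moved, and an explicit family of isometries does this (§4).
2. *Homotopy invariance in $B$ follows from a short swindle* (§5). So neither uniform continuity nor the description of $KK^G$ by operator homotopies is needed.
3. *Form the crossed product before passing to invariant operators.* These then appear as a full corner (§6), and no Roe algebra is needed.

Several ingredients are borrowed. Localizing an operator by fine partitions of unity is Yu's idea; an equivariant version appears, for another purpose, in [N, §14]. The swindle in Proposition 7(a) is from [QR], and the idea of adapting a swindle to the modulus of continuity is from [WY2]. The corner computation is the usual one behind the Green–Julg theorem for proper actions. We prove all of these in the form we need.

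## 2. Conventions and standard facts

A *module* over $X$ is a countably generated $G$-Hilbert $B$-module $E$ with a covariant nondegenerate representation of $C_0(X)$. It is *cocompact* if this representation factors through $C_0(Y)$ for some $G$-compact $Y\subset X$. An operator $T$ is *locally compact* if $fT$ and $Tf$ are compact for all $f\in C_0(X)$. We write $E^\infty=\ell^2\otimes E$.

Besides basic K-theory, including its continuity and its invariance under passing to a full corner, we use only the following textbook facts.

**(S1) Stabilization.** Every countably generated Hilbert $B$-module has an adjointable isometry into $\ell^2\otimes B$. No equivariance is claimed [Bl, 13.6].

**(S2) Cut-off functions.** There is a continuous $c\ge0$ on $X$ such that $\int_G g(c)^2\,dg=1$ and $\{g:gK\cap\operatorname{supp}c\ne\emptyset\}$ is relatively compact for every compact $K$. If $Y$ is $G$-compact, then $c|_Y$ has compact support and
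$$p(g)=\Delta(g)^{-1/2}\,c\,g(c)$$
is a projection in $C_c(G,C_0(Y))$.

**(S3) Cycles.** A *cycle* is a cocompact module $E$ with a $G$-invariant self-adjoint $F\in\mathcal L(E)$ such that $[F,f]$ and $(1-F^2)f$ are compact for all $f\in C_0(X)$. In degree $0$, the module is graded and $F$ is odd. The group $KK^G_*(C_0(Y),B)$ consists of the cycles over $Y$, modulo homotopies that are themselves cycles with coefficients in $B[0,1]=C([0,1],B)$.

This is the usual normalization of Kasparov's definition [Ka]. One passes to the nondegenerate part [Me, Lemma 3.3] and replaces $F$ by $\int g(cFc)\,dg$. Applied to a homotopy between normalized cycles, this changes the ends only by locally compact perturbations.

**(S4) Assembly.** By definition, $\mu[E,F]$ is the index of $pFp$ on the Hilbert $B\rtimes G$-module $p(E\rtimes G)$. Also $\mathcal K(E\rtimes G)=\mathcal K(E)\rtimes G$. See [BCH], [Ka].

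## 3. The algebras and their functoriality

A *family* is a bounded norm-continuous operator-valued function on $[1,\infty)$, with the supremum norm. Write $S\sim T$ if $\|S_t-T_t\|\to0$. For a module $E$ define
$$
\begin{aligned}
I(E)&=C_0([1,\infty),\mathcal K(E)),\\
A(E)&=\{G\text{-continuous families }T\text{ in }\mathcal L(E):[T,f]\in I(E)\text{ for all }f\in C_0(X)\},\\
D(E)&=\overline{\operatorname{span}}\;C_0(X)A(E),\\
L(E)&=\{T\in D(E):T_t\in\mathcal K(E)\text{ for all }t\}.
\end{aligned}
$$
Then $I(E)\subset L(E)\subset D(E)$ are invariant ideals in the $G$-$C^*$-algebra $A(E)$. The elements with $\chi T=T=T\chi$ for some real $\chi\in C_c(X)$ are dense in $L(E)$. In particular $L(H\otimes B)=RL^*_c(H\otimes B)$. Put
$$\mathbb K_*(E)=K_*(L(E)\rtimes G).$$

Let $E$ and $E'$ be modules over $X$ and $X'$. An *asymptotic cover* of $\varphi\colon X\to X'$ is a family $V$ of equivariant adjointable isometries $E\to E'$ such that
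$$fV\chi\sim V(f\circ\varphi)\chi\qquad(f\in C_0(X'),\ \chi\in C_c(X)).$$

**Lemma 1.**

(a) *A continuous cover, tensored with $1_B$, is an asymptotic cover.*

(b) *A composite of asymptotic covers is an asymptotic cover of the composite map.*

(c) *Conjugation by an asymptotic cover $V$ of $\varphi$ maps $L(E)$ into $L(E')$. The induced map $V_*\colon\mathbb K_*(E)\to\mathbb K_*(E')$ depends only on $\varphi$.*

*Proof.* (a) This is a standard estimate. Let $f$ be real and $\varepsilon>0$. Let $P'_k$ and $P_k$ be the spectral projections of $f$ and $f\circ\varphi$ for $[k\varepsilon,(k+1)\varepsilon)$. For large $t$ we have $|f(x')-f(\varphi x)|<\varepsilon$ on the support of $V_t$, so $P'_jV_tP_k=0$ if $|j-k|\ge2$. Hence $fV_t-V_t(f\circ\varphi)$ is within $2\varepsilon$ of
$$\varepsilon\sum_kP'_{k+1}V_tP_k-\varepsilon\sum_kP'_{k-1}V_tP_k,$$
which has norm at most $2\varepsilon$.

(b) Given $\chi$, choose a real $\chi'\in C_c(X')$ equal to $1$ on $\varphi(\operatorname{supp}\chi)$. Then $V\chi\sim\chi'V\chi$. If $W$ is an asymptotic cover of $\psi$, then
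$$fWV\chi\sim fW\chi'V\chi\sim W(f\circ\psi)\chi'V\chi\sim WV(f\circ\psi\circ\varphi)\chi .$$

(c) Let $T\in L(E)$ satisfy $\chi T=T=T\chi$. Then $VTV^*$ is a $G$-continuous family of compact operators, and
$$VTV^*\sim\chi'VTV^*\chi',\qquad [f,VTV^*]\sim V[(f\circ\varphi)\chi,T]V^*\sim0 .$$
So $VTV^*\in L(E')$. If $V'$ is another asymptotic cover of $\varphi$, then so is $(\cos\theta\,V,\sin\theta\,V')\colon E\to E'\oplus E'$. This gives a homotopy of equivariant homomorphisms into $L(E'\oplus E')=M_2(L(E'))$, from $\operatorname{Ad}V\oplus0$ to $0\oplus\operatorname{Ad}V'$. ∎

In particular, $\mathbb D_*(-;B)$ is a functor.

## 4. A field of unit vectors

We need two elementary constructions.

(i) Let $H_0$ be a $G$-Hilbert space and $\eta\colon X\to H_0$ a bounded continuous map. Tensoring the multiplication operator $C_0(X)\to C_0(X,H_0)$ with $E$ over $C_0(X)$ gives an adjointable operator $\eta\colon E\to H_0\otimes E$ of norm at most $\sup\|\eta(x)\|$. It is equivariant if $\eta$ is, and isometric if $\|\eta(x)\|\equiv1$. For $\eta(x)=f(x)v$ it is $e\mapsto v\otimes fe$.

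(ii) For $S\in\mathcal L(E,E')$, the formula $(\tilde S\zeta)(g)=gSg^{-1}\zeta(g)$ defines an *equivariant* adjointable operator $L^2(G)\otimes E\to L^2(G)\otimes E'$, as in [MP]. Its norm is at most $\|S\|$, and it is isometric if $S$ is.

**Lemma 2.** *There are an $X$-$G$-module $H_0=L^2(G)\otimes\ell^2(Z)$ and continuous equivariant maps $\xi_t\colon X\to H_0$ with $\|\xi_t(x)\|=1$, continuous in $t\geq 1$ for the supremum norm, such that on every module $E$*
$$(f\otimes1)\,\xi\sim\xi f\qquad(f\in C_0(X)).\tag{1}$$

*Proof.* Fix a metric on $X^+$. For each $n\geq 1$, use a finite partition of unity on $X^+$ to write $c^2=\sum_{z\in Z_n}c_z^2$, with continuous nonzero $c_z\ge0$ whose supports have diameter at most $1/n$. Pick $x_z\in\operatorname{supp}c_z$ and put $Z=\bigsqcup_n Z_n$.

On $H_0=L^2(G\times Z)$, let $G$ act by left translation and let $f$ act as multiplication by $(g,z)\mapsto f(gx_z)$. Put
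$$\xi_n(x)(g,z)=\begin{cases}c_z(g^{-1}x),&z\in Z_n,\\0,&\text{otherwise.}\end{cases}$$
By (S2), this is a continuous equivariant field of unit vectors. Moreover
$$\|f\xi_n(x)-f(x)\xi_n(x)\|\le\omega_n(f):=\sup\{|f(gx_z)-f(gy)|:g\in G,\ z\in Z_n,\ y\in\operatorname{supp}c_z\}.$$
For $f\in C_c(X)$, only $g$ in a fixed compact set contribute, and the corresponding translates of $f$ are uniformly equicontinuous. So $\omega_n(f)\to0$. By density this holds for all $f\in C_0(X)$.

Since $\xi_n(x)\perp\xi_{n+1}(x)$, we may put $\xi_{n+s}=\sqrt{1-s}\,\xi_n+\sqrt s\,\xi_{n+1}$ for $0\le s\le1$. ∎

**Corollary 3.** *For every module $E$ there is an asymptotic cover $E\to H\otimes B$ of the identity.*

*Proof.* Choose an isometry $W\colon E\to\ell^2\otimes B$ by (S1), and compose
$$E\xrightarrow{\ \xi_t\ }H_0\otimes E\xrightarrow{\ \tilde W\otimes1_{\ell^2(Z)}\ }(H_0\otimes\ell^2)\otimes B\longrightarrow H\otimes B .$$
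In the two middle modules $C_0(X)$ acts on the factor $H_0$, so the second map commutes with it. The last map comes from the universality of $H$. ∎

**Remark 4.** For $B=\mathbb C$, the first two maps compose to a continuous cover. Indeed, for $t\in[n,n+1]$ the support lies in the closure of the set of pairs $(gx_z,gy)$ with $z\in Z_n\cup Z_{n+1}$ and $y\in\operatorname{supp}c_z$. These sets approach the diagonal of $X^+\times X^+$ because $\omega_n(f)\to0$ for all $f$. So $H_0\otimes\ell^2$ is universal. Viewing $H_X$ as an $X'$-$G$-module through $\varphi$, the universality of $H_{X'}$ gives a continuous cover of $\varphi$.

By Lemma 1 and Corollary 3 there are canonical maps
$$j_E\colon\mathbb K_*(E)\to\mathbb D_*(X;B).$$
They satisfy $j_{H\otimes B}=\mathrm{id}$ and, for every asymptotic cover $V\colon E\to E'$ of $\varphi$,
$$j_{E'}V_*=\mathbb D(\varphi)\,j_E.\tag{2}$$

Let $\pi\colon B\to B'$ be an equivariant homomorphism and put $\pi_*E=E\otimes_\pi B'$. The map $T\mapsto T\otimes1$ respects the four algebras of §3, so it induces $\pi_*\colon\mathbb K_*(E)\to\mathbb K_*(\pi_*E)$. We also write $\pi_*$ for the map that $\mathrm{id}_{\mathcal K(H)}\otimes\pi$ induces on $\mathbb D_*$. Then
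$$j_{\pi_*E}\,\pi_*=\pi_*\,j_E .\tag{3}$$

To see this, note that $V\otimes1$ is an asymptotic cover whenever $V$ is, so we may assume $E=H\otimes B$. Then $E_1=\pi_*E$ is a closed submodule of $E_2=H\otimes B'$, and we must show that $L(E_1)\subset L(E_2)$ induces $j_{E_1}$. The two corner embeddings of $L(E_1)$ in $L(E_1\oplus E_2)$ both factor through $M_2(L(E_1))$, so they induce the same map on $\mathbb K_*$. Composing with $j_{E_1\oplus E_2}$ proves (3).

Let $\mathcal H=\ell^2\otimes(\mathbb C\oplus L^2(G))$. Call $E$ *stable* if $E\cong\mathcal H\otimes E$. Since $L^2(G)\otimes L^2(G)$ is a multiple of $L^2(G)$, we have $\mathcal H\otimes\mathcal H\cong\mathcal H$. So every $E$ is a direct summand of the stable module $\mathcal H\otimes E$.

**Lemma 5.**

(a) *Every element of $\mathbb D_*(X;B)$ is in the image of $j_E$ for some stable cocompact $E$.*

(b) *If $E$ is cocompact and $j_E(y)=0$, then $y$ vanishes in $\mathbb K_*(E')$ for some stable cocompact $E'$ containing $E$ as a direct summand.*

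*Proof.* The algebra $L(E\oplus(H\otimes B))$ is the closure of the directed union of the algebras $L(E\oplus(1_YH\otimes B))$, with $Y$ $G$-compact. Hence
$$\mathbb K_*(E\oplus(H\otimes B))=\varinjlim_Y\mathbb K_*(E\oplus(1_YH\otimes B)).$$
For (a), take $E=0$. For (b), Lemma 1(c) shows that $\mathbb K_*(E)\to\mathbb K_*(E\oplus(H\otimes B))$ factors through $j_E$. So $y$ vanishes at some stage of the limit. In both cases, finish by tensoring with $\mathcal H$. ∎

## 5. An Eilenberg swindle, used twice

**Lemma 6.** *Let $N$ stand for $D$ or $L$, and let $\alpha_r\colon\mathcal S\to N(E)$, $r\ge0$, be equivariant homomorphisms. Suppose that for every $T\in\mathcal S$ the map $r\mapsto\alpha_r(T)$ is uniformly continuous, and that*
$$\beta_r(T):=\bigoplus_{k\ge0}\alpha_{r+k}(T)\in N(E^\infty)\qquad(r\geq0).$$
*Let $\iota\colon N(E)\to N(E^\infty)$ be the corner inclusion. Then $\iota\alpha_0$ induces zero on $K_*(-\rtimes G)$.*

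*Proof.* The homomorphisms $\beta_0$ and $\beta_1$ are homotopic. Also $\beta_0$ is the orthogonal sum of $\iota\alpha_0$ and the conjugate of $\beta_1$ by the unilateral shift. The shift is an invariant isometric multiplier. So $\beta_{0*}=(\iota\alpha_0)_*+\beta_{0*}$. ∎

**Proposition 7.**

(a) *If $E$ is stable, then $K_*(D(E)\rtimes G)=0$.*

(b) *The evaluations $\epsilon_0,\epsilon_1\colon B[0,1]\to B$ induce the same map $\mathbb D_*(X;B[0,1])\to\mathbb D_*(X;B)$.*

*Proof.* By continuity of K-theory, any K-theory class of a crossed product comes from $\mathcal S\rtimes G$ for some separable invariant subalgebra $\mathcal S$. In each part, let $T^1,T^2,\dots$ be a dense sequence in such an $\mathcal S$.

(a) Let $\mathcal S\subset D(E)$. Subdivide each $[n,n+1]$ into finitely many intervals on which $T^1,\dots,T^n$ vary by at most $1/n$. Let $h$ be the piecewise linear homeomorphism of $[1,\infty)$ that sends the integers to the successive division points. Then $T\circ h$ is uniformly continuous for every $T\in\mathcal S$. Put
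$$\alpha_r(T)_t=T_{h(t+r)}.$$

The sum $\beta_r(T)$ is norm-continuous in $t$. Its commutator with $f$ lies in $I(E^\infty)$, because the entries $[T_{h(t+r+k)},f]$ are compact and tend to zero as $t+k\to\infty$. Finally,
$$\|g(\beta_rT)-\beta_rT\|\le\|g(T)-T\|,\qquad\|\chi\beta_rT-\beta_rT\|\le\|\chi T-T\|\tag{4}$$
for $g\in G$ and $\chi\in C_c(X)$. So $\beta_r(T)\in D(E^\infty)$, and Lemma 6 applies.

Since $E\cong E^\infty$, the map $\iota$ is conjugation by an invariant isometric multiplier, and so induces an isomorphism. The map $\alpha_0$ is the restriction of the automorphism $T\mapsto T\circ h$ of $D(E)$. Hence the inclusion $\mathcal S\to D(E)$ induces zero.

(b) Let $J$ be the kernel of $\epsilon_1\colon L(H\otimes B[0,1])\to L(H\otimes B)$. This map is split equivariantly by the functions constant on $[0,1]$, and $\epsilon_0=\epsilon_1$ on those. So it suffices to show that $\epsilon_0$ induces zero on $K_*(J\rtimes G)$.

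Let $\mathcal S\subset J$. Write its elements as $T_t(\lambda)$, extended by zero for $\lambda\ge1$. Choose a continuous $\delta\colon[1,\infty)\to(0,1]$ such that
$$\|T^m_t(\lambda)-T^m_t(\lambda')\|\le1/n\quad\text{whenever } m\le n\le t\le n+1\text{ and }|\lambda-\lambda'|\le\delta(t).$$
Put
$$\alpha_r(T)_t=T_t(r\delta(t)).$$

Then $r\mapsto\alpha_r(T^m)$ is uniformly continuous: for large $t$ use the choice of $\delta$, and for bounded $t$ use uniform continuity in $(t,\lambda)$. By density the same holds for all $T\in\mathcal S$.

Locally in $t$ the sum $\beta_r(T)_t$ is finite, so it is compact and norm-continuous. It satisfies (4) and $\|[\beta_r(T)_t,f]\|\le\|[T_t,f]\|$. Thus $\beta_r(T)\in L((H\otimes B)^\infty)$, and Lemma 6 applies with $\alpha_0=\epsilon_0|_{\mathcal S}$. By (2), $\iota_*$ has the left inverse $j_{(H\otimes B)^\infty}$. So $\epsilon_0|_{\mathcal S}$ induces zero. ∎

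## 6. Localized cycles and their index

A *localized cycle* on a cocompact module $E$ is a family $F$ such that each $(E,F_t)$ is a cycle and $[F,f]\sim0$ for all $f\in C_0(X)$. Such an $F$ lies in the fixed-point algebra $A(E)^G$.

**Lemma 8.** *Let $F$ be a family such that each $(E,F_t)$ is a cycle. Then*
$$F^\sharp_t=\xi_t^*(1\otimes F_t)\xi_t$$
*is a localized cycle, and each $F_t^\sharp-F_t$ is locally compact.*

*Proof.* For $\eta\in C_0(X,H_0)$ the operator $(1\otimes F_t)\eta-\eta F_t$ is compact. Indeed, for $\eta(x)=f(x)v$ it is $e\mapsto v\otimes[F_t,f]e$, and such $\eta$ span a dense subspace.

Take $\eta(x)=f(x)\xi_t(x)$ and multiply by $\xi_t^*$. This shows that $F_t^\sharp f-fF_t$ is compact. So the self-adjoint operator $F_t^\sharp-F_t$ is locally compact, and $(E,F^\sharp_t)$ is a cycle. Since $f\otimes1$ commutes with $1\otimes F_t$, relation (1) gives $[F^\sharp,f]\sim0$. ∎

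Let $E$ be a module over a $G$-compact $Y\subset X$. Constant families give a map $C_0(Y)\to D(E)$, so we may regard $p$ as an element of $D(E)\rtimes G$. Put
$$C(E)=\frac{D(E)\rtimes G}{L(E)\rtimes G},$$
and let $\partial\colon K_{*+1}(C(E))\to\mathbb K_*(E)$ be the boundary map. Every $T\in A(E)^G$ commutes with $p$ modulo $C_c(G,I(E))$.

Thus a localized cycle satisfies $(pFp)^2=p$ in $C(E)$, and $pFp$ has an index in $\mathbb K_*(E)$. In degree $1$ this is $\partial[(p+pFp)/2]$. In degree $0$ the grading splits $p$ as $p^++p^-$, and we take the usual index of $p^-Fp^+$, which in $C(E)$ is a partial isometry from $p^+$ to $p^-$. Applying $j_E$ to the index, we obtain
$$\operatorname{ind}(E,F)\in\mathbb D_*(X;B).$$

This class is additive in direct sums, and it is unchanged if every $F_t$ is perturbed by a locally compact operator. It does not depend on $c$. Indeed, for a second cut-off function $c'$, the element $g\mapsto\Delta(g)^{-1/2}c'g(c)$ is a partial isometry between the two projections, and it commutes with $F$ modulo $L(E)\rtimes G$.

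For $\varphi\colon X\to X'$, let $\varphi_*E$ denote $E$ regarded as a module over $X'$.

**Lemma 9.** *For every localized cycle $(E,F)$,*
$$\pi_*\operatorname{ind}(E,F)=\operatorname{ind}(\pi_*E,F\otimes1),\qquad
\mathbb D(\varphi)\operatorname{ind}(E,F)=\operatorname{ind}(\varphi_*E,F),$$
$$\mathcal F\operatorname{ind}(E,F)=\mu[E,F_1].$$

*Proof.* All three formulas express the naturality of the index under homomorphisms. For the first, use $T\mapsto T\otimes1$ and (3).

For the second, note that $\varphi|_Y$ is proper. So the algebras $A,D,L$ of $E$ are contained in those of $\varphi_*E$. On $X$ use the cut-off function $c'\circ\varphi$, where $c'$ is one on $X'$. Then the two projections $p$ coincide. The identity $E\to\varphi_*E$ is an asymptotic cover of $\varphi$, so (2) gives the formula.

For the third, $\mathcal Fj_E$ is evaluation at $t=1$ followed by the canonical map $K_*(\mathcal K(E\rtimes G))\to K_*(B\rtimes G)$. For $E=H\otimes B$ this is the definition of $\mathcal F$. It follows for all $E$ because the value $V_1$ of an asymptotic cover induces an isometry $E\rtimes G\to(H\otimes B)\rtimes G$. Evaluation sends $pFp$ to $pF_1p$, so (S4) gives the formula. ∎

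Let $P(E)$ be the quotient of $A(E)^G$ by the ideal of those $T$ for which every $T_t$ is locally compact. Then $T\mapsto Tp$ defines a homomorphism $\theta\colon P(E)\to C(E)$. Put
$$\partial_E=\partial\circ\theta_*\colon K_{*+1}(P(E))\to\mathbb K_*(E).$$

**Proposition 10.** *If $E$ is cocompact and stable, then $\partial_E$ is bijective.*

*Proof.* We drop $E$ from the notation. By Proposition 7(a), $\partial$ is bijective. So it suffices to show that $\theta$ is an isomorphism onto $pCp$ and that $p$ is full. Since the translates of $c$ have no common zero, we have:

$(*)$ a closed invariant ideal of $C_0(Y)$ that contains $c^2$ is all of $C_0(Y)$.

*Injectivity.* Suppose $Tp\in L\rtimes G$. Its image in $C_c(G,D/L)\subset(D/L)\rtimes G$ is then zero. Evaluating at the identity of $G$ gives $Tc^2\in L$. By $(*)$, $Tf\in L$ for all $f\in C_0(Y)$. So $T$ is zero in $P$.

*Surjectivity onto $pCp$.* Let $a\in C_c(G,D)$ and put
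$$b=\int_G a(h)\,h(c)\,\Delta(h)^{1/2}\,dh\in D.$$
Then $b=b\chi$ for some $\chi\in C_c(Y)$. Let $v_\chi\colon E\to L^2(G)\otimes E$ be given by $(v_\chi e)(g)=g(\chi)e$, and define $v_c$ likewise. These are instances of construction (i); the fields are bounded because they are equivariant and $Y$ is $G$-compact. Put
$$T_t=v_c^*\,\widetilde{b_t}\,v_\chi=\int_Gh(c\,b_t\,\chi)\,dh .$$
The first expression shows that $T$ is an invariant family. For $f\in C_c(Y)$, the second shows that $[T,f]$ is the integral of a continuous $I$-valued function over a compact subset of $G$. So $T\in A^G$.

The convolution formula gives
$$(ap)(g)=\Delta(g)^{-1/2}\,b\,g(c),\qquad(pap)(g)=\Delta(g)^{-1/2}\,c\,T\,g(c).$$
Hence $pap=Tp$ in $C$. The elements $pap$ are dense in $pCp$, so $\theta$ is onto $pCp$.

*Fullness.* Since $E$ is stable, it contains $L^2(G)\otimes E$ as a direct summand. For $\eta\in L^2(G)$ define $s_\eta\in\mathcal L(E)$ by $e\mapsto\eta\otimes e$. These operators commute with $C_0(Y)$ and satisfy $g(s_\eta)=s_{g\eta}$ and $s_\eta^*s_\zeta=\langle\eta,\zeta\rangle$. In particular they lie in $A$, and so they multiply $D\rtimes G$. Hence the closed ideal $\mathcal J\subset D\rtimes G$ generated by $p$ contains
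$$s_\eta^*\,p\,s_\eta\colon\ g\mapsto\langle\eta,g\eta\rangle\,p(g).$$
Take $\eta\ge0$ in $C_c(G)$ with support shrinking to the identity, scaled so that $\int\langle\eta,g\eta\rangle\,dg=1$. For $a\in C_c(G,D)$, the products $s_\eta^*ps_\eta a$ then converge to $c^2a$ in $L^1(G,D)$. So $c^2(D\rtimes G)\subset\mathcal J$. By $(*)$, $\mathcal J$ contains $C_0(Y)(D\rtimes G)$, whose span is dense. Thus $p$ is full in $D\rtimes G$, and hence in $C$. ∎

## 7. Proof of the theorem

**Step 1: the local index map.** Regard a cycle $(E,F)$ as a constant family and put
$$\sigma(E,F)=\operatorname{ind}(E,F^\sharp).$$
This is additive and does not depend on the choice of $Y$. By Lemma 9 it commutes with change of coefficients. By Proposition 7(b) it therefore takes the same value on the two ends of a homotopy. So it defines a homomorphism
$$\sigma\colon RK^G_*(X;B)\to\mathbb D_*(X;B),$$
natural in $B$.

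**Step 2: a localized cycle matters only at $t=1$.** We claim that every localized cycle satisfies
$$\operatorname{ind}(E,F)=\sigma[E,F_1].\tag{5}$$
On the $B[0,1]$-module $C([0,1],E)$, consider the family of cycles
$$\mathbf F_t(\lambda)=F_{1+\lambda(t-1)}.$$
By Lemma 8, $\mathbf F^\sharp$ is a localized cycle. Its ends are $(F_1)^\sharp$ and $F^\sharp$. By Lemma 9 and Proposition 7(b), $\sigma[E,F_1]=\operatorname{ind}(E,F^\sharp)$. Since $F^\sharp$ is a locally compact perturbation of $F$, this proves (5).

**Step 3: naturality and assembly.** By Lemma 8, every class in $RK^G_*(X;B)$ is $[E,F_1]$ for some localized cycle $(E,F)$. So (5) and Lemma 9 give
$$\mathbb D(\varphi)\circ\sigma=\sigma\circ\varphi_*,\qquad\mathcal F\circ\sigma=\mu .$$

**Step 4: bijectivity.** Let $E$ be cocompact. A projection in $M_n(P(E))$, with self-adjoint lift $q$, gives the odd localized cycle $(E^n,2q-1)$. A unitary in $M_n(P(E))$, with lift $u$, gives the even localized cycle
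$$\Bigl(E^n\oplus E^n,\ \begin{pmatrix}0&u^*\\u&0\end{pmatrix}\Bigr).$$
Homotopic projections or unitaries give homotopic cycles. So evaluating at $t=1$ defines a homomorphism
$$\kappa_E\colon K_{*+1}(P(E))\to RK^G_*(X;B).$$
Both $\kappa_E$ and $\partial_E$ are compatible with including $E$ as a direct summand of a larger cocompact module. For $\kappa_E$, this is because the inclusion only adds degenerate cycles.

The indices of the two localized cycles above are $\partial_E[q]$ and $\partial_E[u]$. So (5) says that
$$\sigma\circ\kappa_E=j_E\circ\partial_E.\tag{6}$$

Every class in $RK_*^G(X;B)$ is in the image of some $\kappa_E$. In degree $1$ this follows at once from Lemma 8. In degree $0$, given a cycle on $E=E^+\oplus E^-$, first add the degenerate cycle whose even and odd parts are both $E^\infty$ and whose operator exchanges them. The two parts $E^\pm\oplus E^\infty$ are now isomorphic, and Lemma 8 provides the required unitary.

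*Surjectivity of $\sigma$.* By Lemma 5(a), any class in $\mathbb D_*(X;B)$ is $j_E(y)$ with $E$ stable and cocompact. By Proposition 10, $y=\partial_E(w)$ for some $w$. By (6), the class is $\sigma(\kappa_E(w))$.

*Injectivity of $\sigma$.* Suppose $\sigma(x)=0$, and write $x=\kappa_E(w)$. By (6), $j_E(\partial_Ew)=0$. By Lemma 5(b), we may enlarge $E$ so that it is stable and $\partial_Ew=0$. By Proposition 10, $w=0$. Hence $x=0$.

So $\rho_X=\sigma^{-1}$ has all the required properties. ∎

## 8. Complement: this is Nishikawa's isomorphism

The theorem asks only for some natural isomorphism. We check that ours is the one defined in [N]. E-theory enters here only because that map is defined with it, and nothing above depends on this section.

By naturality we may assume that $X$ is $G$-compact. Let $\Sigma^0=\mathbb C$ and $\Sigma^1=C_0(\mathbb R)$. Let $R$ be the right regular representation of $L(E)\rtimes G$ by families on $L^2(G)\otimes E$; thus $R(T)=\tilde T$, and $G$ acts by unitary right translations. Nishikawa's map
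$$\rho^N\colon\mathbb D_i(X;B)\to\mathrm E^G(\Sigma^i\otimes C_0(X),B)$$
is composition with the asymptotic morphism $f\otimes a\mapsto fR(a)$, for $E=H\otimes B$. It is natural in $B$. We claim that $\rho^N\sigma$ is the canonical map from $KK^G_i$ to $\mathrm E^G_i$, up to the sign convention in degree $1$. That canonical map is the one by which [N] identifies these groups.

Every $KK^G$-morphism is a composite of homomorphisms and inverses of homomorphisms, by the Cuntz picture [Me]. By the Yoneda lemma, it therefore suffices to check the claim on the universal class. This class has $B=E=\Sigma^i\otimes C_0(X)$, with $F=0$ if $i=0$ and $F$ multiplication by $s/\sqrt{1+s^2}$ if $i=1$.

This cycle is already localized. Its index is the class of the homomorphism $\Sigma^i\to L(E)\rtimes G$, $h\mapsto hp$. Let $V$ be the asymptotic cover constructed in Corollary 3; it satisfies $fV\sim Vf$. Direct computation gives $R(p)=v_cv_c^*$. Hence $\rho^N\sigma[E,F]$ is represented by $b\mapsto U_tbU_t^*$, where $U_t=(1\otimes V_t)v_c$. The $U_t$ are equivariant isometries, so this is the identity class of $B$, as required.
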